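\documentclass[12pt]{iopart}
\usepackage[utf8]{inputenc}
\usepackage{iopams}

\begin{document}
\title{Atomic wave packets without collapse in shaped finite optical lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An optical lattice with a slowly varying envelope confines atoms between two spatial band gaps, but the trapped wave packet normally dephases.
We show that the envelope alone suffices to prescribe the levels of this cavity, in any band and at any depth, over an energy window that stays fixed as the lattice is made wider.
The shape follows from a linear integral equation, and small corrections put every level exactly at its target.
In particular, the levels can be made equidistant wherever the effective mass is positive.
Every wave packet in the window then oscillates without collapse for a time exponential in the number of lattice sites, and a free packet can be stored and released with a fidelity that tends to one.
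We also derive, with an error bound, the revival time of a Gaussian lattice.
\end{abstract}

\section{Introduction}
Optical lattices give cold atoms a band structure that can be varied both in time and in space \cite{Bloch}. When the depth changes slowly along a waveguide, an atom of given energy meets a band gap at a definite position and is reflected there. Two such mirrors form a matter wave cavity \cite{Santos,Carusotto}. Lauber, Massignan, Birkl and Sanpera \cite{Lauber} showed that a ramp of the depth traps a wave packet in this cavity, where it collapses and later revives. They found numerically that the revival time grows as the square of the waist. A box model with an averaged effective mass gave only its order of magnitude, and they left its calculation open.

Spatial gaps have since been realized \cite{Fabre,Cheiney}, and their resonances and reflection phases have been described to leading semiclassical order \cite{Damon,Schnitzer}. Rigorous asymptotics are known for the related problem of a slow potential added to a fixed lattice \cite{Marx}. The work closest to ours is that of Cheiney \etal \cite{Cheiney}, who observed the dephasing and proposed to counter it by shaping the envelope. They adjusted one parameter to cancel the first derivative of the semiclassical period with respect to the energy, and noted that the second derivative can be cancelled too. In optics, parabolic or numerically optimized profiles give nearly equidistant modes \cite{Combrie,Talenti}, and a harmonic well has been proposed as a buffer for pulses \cite{Sumetsky}. Exact ladders can be built if one is free to choose the whole potential \cite{Danner}, or all couplings of a tight-binding chain \cite{Christandl}. In a finite lattice, however, the standing wave is fixed and only its slow envelope is available.

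In this paper, we prove that this freedom is enough to fix all the quantum levels in an energy window, although their number grows in proportion to the size of the lattice. We first obtain a quantization rule to all orders and then invert it. The result is a cavity in which the collapse is absent for exponentially long times. After applying it to the storage of a free wave packet, we calculate the revival time of the Gaussian lattice and construct cavities with perfect revivals. No shallow-lattice, tight-binding or effective-mass approximation is made.

\section{Setup}
We consider an ideal gas in a one-dimensional waveguide, crossed by a lattice of wave number $k_L$ and envelope width $w_z$ \cite{Lauber}. Energies are measured in recoil energies $E_R$, and times in $\hbar/E_R$. With $x=k_Lz$, $\epsilon=1/(k_Lw_z)$ and $X=\epsilon x$, the Hamiltonian is
\begin{equation}
H=-\partial_x^2-s(\epsilon x)\cos^2x .
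\end{equation}
Gaussian beams give $s(X)=s_0\rme^{-2X^2}$. All statements below hold for sufficiently small $\epsilon$. The letters $c$ and $C$ denote positive constants independent of $\epsilon$, of time and of the level considered.

We use the following standard facts about a uniform lattice of depth $s>0$ \cite{Magnus}. All its gaps are open. We fix a band $n\ge1$, with lower and upper edges $e(s)$ and $e_+(s)$, and call $e_-(s)$ the top of the band below ($-\infty$ if $n=1$). The edges decrease with $s$. The transfer matrix $M$ of $(\psi,\psi')$ from $0$ to $\pi$ has equal diagonal entries, and
\begin{equation}
\cos\pi\kappa=(-1)^{n-1}M_{11}
\end{equation}
defines the quasimomentum $\kappa$, measured from the bottom of the band. The function $Q(s,E)=\kappa^2$ is real-analytic for $e_-<E<e_+$. It is negative in the gap. For $e\le E<e_+$ one has $0\le Q<1$, $\partial_EQ>0$ and $\partial_sQ=\langle\cos^2x\rangle\partial_EQ>0$, the average being taken in the Bloch wave.

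Choose depths $s_0>s_1>0$ with $e(s_1)<e_+(s_0)$. Our energy window is $[E_{\min},E_{\max}]$, where $E_{\min}=e(s_0)$ and $E_{\min}<E_{\max}<e(s_1)$. We call an envelope \emph{admissible} if it is smooth, even, bounded, non-negative and integrable, and if on some interval $[-X_1,X_1]$ it is real-analytic with
\[
s(0)=s_0,\quad s(X_1)=s_1,\quad s''(0)<0,\quad s'<0\ \mbox{on}\ (0,X_1].
\]
The Gaussian is admissible. An atom of energy $E$ is reflected at the points $\pm X_t(E)$ where $e(s(X))=E$, and its orbit has the action
\begin{equation}
J(E)=4\int_0^{X_t(E)}\kappa(s(X),E)\,\rmd X .
\end{equation}

It is convenient to use the variables $W=E-E_{\min}$ and $y=e(s(X))-E_{\min}$, which range from $0$ to $y_1=e(s_1)-E_{\min}$. Since $y$ is the square of an odd analytic coordinate,
\begin{equation}\label{shape}
X(y)=\int_0^y\rho(y')\,\frac{\rmd y'}{\sqrt{y'}}
\end{equation}
with $\rho$ analytic and positive on $[0,y_1]$. Conversely, each such $\rho$ defines an admissible envelope on $[-X_1,X_1]$. We may write $Q=(W-y)b^2$, with $b(y,W)$ analytic and positive for $0\le y\le W\le y_1$. Then
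\begin{equation}\label{abel}
J'(E)=\int_0^W\frac{K(y,W)\rho(y)}{\sqrt{y(W-y)}}\,\rmd y,\qquad K=\frac{2\,\partial_EQ}{b}>0 .
\end{equation}
Scaling $y$ by $W$ shows that $J'$ is analytic and positive, also at $W=0$.

Because the mirrors leak, we have to say what we mean by a level. Cut the window into $r$ intervals of equal length $d$. Take $d$ so small that $E_{\max}+2d<e(s_1)$ and that $e(s)-e_-(s)>4d$ for $s_1\le s\le s_0$. For the interval with upper end $\hat E$, set $\hat X=X_t(\hat E+2d)$. The \emph{closed cavity} $\tilde H$ is obtained from $H$ by replacing the depth for $|X|>\hat X$ with the constant $s(\hat X)$. Its spectrum within $d/2$ of the interval is discrete. We call these eigenvalues \emph{levels}, and the normalized real eigenfunctions \emph{modes}. Neighbouring closed cavities will be seen to agree up to $\rme^{-c/\epsilon}$, so we assign each level to one interval. When the envelope is changed by $O(\epsilon^2)$, we keep $\hat X$ and the constant outer depth unchanged.

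\section{Finite optical lattices as resonators}\label{secres}
In this section, we show that the semiclassical picture extends to all orders and down to the lowest level.

\medskip\noindent\textbf{Result 1.} \emph{For an admissible envelope and any even $N\ge4$ there is a function $S(E,\epsilon)$, analytic in $E\in[E_{\min},e(s_1)]$ and in $\epsilon^2$, with $S(E,0)=J(E)$ and the following property. The levels are given, one for each $j=0,1,\ldots$, by
\begin{equation}\label{BS}
S(E_j,\epsilon)=2\pi\epsilon\,(j+1/2)+O(\epsilon^N),
\end{equation}
uniformly in the window. The modes $\psi_j$ alternate in parity and satisfy $\|(H-E_j)\psi_j\|\le\rme^{-c/\epsilon}$.}
\medskip

There are thus of order $1/\epsilon$ levels, separated by at least $c\epsilon$. The last estimate makes the modes orthogonal up to exponentially small terms. By Duhamel's formula, any normalized superposition $\psi=\sum_jc_j\psi_j$ evolves in the true, open lattice according to
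\begin{equation}\label{evol}
\Big\|\rme^{-\rmi Ht}\psi-\sum_jc_j\rme^{-\rmi E_jt}\psi_j\Big\|\le|t|\,\rme^{-c/\epsilon}.
\end{equation}

\subsection{Decay inside the mirrors}\label{secdecay}
Let $E$ lie within $d/2$ of the interval under consideration. For $|X|\ge X_t(\hat E+d)$ it lies in the local gap of $\tilde H$, at least $d/2$ from both edges. Take $f$ supported in this region and a smooth partition $\sum_l\chi_l^2=1$ on the scale $\epsilon^{-1/2}$ in $x$. On each piece the depth is constant up to $O(\epsilon^{1/2})$, and the commutators with the $\chi_l$ contribute $O(\epsilon^{1/2})\|f\|_{H^1}$ in total. Together with $\|f'\|\le C(\|f\|+\|(\tilde H-E)f\|)$, this gives
\begin{equation}
\|f\|_{H^1}\le C\|(\tilde H-E)f\| .
\end{equation}
The estimate survives conjugation of $\tilde H$ by $\rme^{\theta(x)}$ if $\theta'$ and $\theta''$ are small, as in the argument of Combes and Thomas \cite{Combes}.

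We apply it to $f=\rme^\theta\chi\psi_j$, where the cutoff $\chi$ switches on just beyond $X_t(\hat E+d)$. We let $\theta$ vanish where $\chi$ varies, and reach $c/\epsilon$ in the \emph{outer region} $|X|\ge X_t(\hat E+3d/2)$. It follows that $\psi_j$ and $\psi_j'$ are $O(\rme^{-c/\epsilon})$ in the outer region, in norm and hence pointwise. Since $H$ and $\tilde H$ differ only there, the last claim of Result 1 follows.

\subsection{Elimination of the lattice period}
On $|X|\le\hat X$ we write the stationary equation as a first-order system for $\Psi=(\psi,\psi')$. Let $F(x,X)$ be the fundamental matrix of the uniform lattice of depth $s(X)$, with $F(0,X)=1$. The matrix
\begin{equation}
B_0=\frac{\kappa}{\sin\pi\kappa}\left[(-1)^{n-1}M-\cos\pi\kappa\right]
\end{equation}
is real, off-diagonal and analytic, also across the band edge. From $\det M=1$ we get $B_0^2=-Q$ and $\rme^{\pi B_0}=(-1)^{n-1}M$. Hence $P_0=F\rme^{-xB_0}$ is periodic or antiperiodic in $x$. The substitution $\Psi=P_0u$ gives $u'=(B_0+\epsilon R_1)u$, where $R_1=-P_0^{-1}\partial_XP_0$ is traceless and $\pi$-periodic in $x$.

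We now average order by order. A term $\epsilon^lR_l$ is replaced by its mean over $x$ through the substitution $u\to\exp(\epsilon^lP_l)u$, where $P_l$ is the periodic solution with zero mean of
\begin{equation}
\partial_xP_l-[B_0,P_l]=R_l-\langle R_l\rangle .
\end{equation}
This solution exists and is unique. Indeed, $[B_0,\cdot\,]$ has the eigenvalues $0$ and $\pm2\rmi\kappa$ with $\kappa^2<1$, while the oscillating Fourier components have wave numbers $\pm2,\pm4,\ldots$ After $N-1$ steps we have $u'=[B+O(\epsilon^N)]u$. Here $B(X,E,\epsilon)$ is real, traceless, analytic in $X$ and $E$, and polynomial in $\epsilon$.

The original system has two symmetries. One is $(X,\epsilon)\to(-X,-\epsilon)$. The other is $(x,\epsilon)\to(-x,-\epsilon)$ combined with conjugation by $\mathrm{diag}(1,-1)$. Both are respected by $P_0$ and, by uniqueness, by each later step. Therefore $B_{11}$ is odd in $X$ and in $\epsilon$, while $B_{12}$ and $B_{21}$ are even in each.

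At the edge of an open gap exactly one off-diagonal entry of $B_0$ vanishes, and by continuity it is the same entry at all depths. Away from the edge neither vanishes. After exchanging the components or changing a sign if necessary, we may therefore assume $B_{12}>0$. Put
\[
\gamma=B_{11}-\frac{\epsilon\,\partial_XB_{12}}{2B_{12}},\qquad v_1=B_{12}^{-1/2}u_1,\qquad v_2=\gamma v_1+B_{12}^{1/2}u_2 .
\]
A direct calculation gives
\begin{equation}\label{reduced}
v_1'=v_2+O(\epsilon^N)v,\qquad v_2'=-\mathcal{Q}v_1+O(\epsilon^N)v,
\end{equation}
with $\mathcal{Q}=-B_{12}B_{21}-\gamma^2-\epsilon\,\partial_X\gamma$. This function is analytic, even in $X$ and in $\epsilon$, and equal to $Q$ at $\epsilon=0$. The matrix relating $\Psi$ to $v$ and its inverse are bounded together with their derivatives. The same holds for the remainders divided by $\epsilon^N$.

\subsection{The quantization condition}
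Consider $L(E)=-\partial_x^2-\mathcal{Q}$ on $|X|\le\hat X$, with Dirichlet conditions. For a small eigenvalue $\lambda$ we set $q=\mathcal{Q}+\lambda$, so that $\epsilon^2\partial_X^2\phi=-q\phi$. The rule we need is Dunham's \cite{Dunham}. We give a proof that remains uniform when the turning points merge.

Near the real interval, $q$ has two zeros, real or imaginary. Outside the segment joining them, $k=\sqrt{-q}$ is analytic and odd, and we take $k(\hat X)>0$. Let $p=k+\epsilon^2p_1+\cdots$ be the truncated series solving
\[
p^2+\epsilon^2p^{1/2}\,\partial_X^2\,p^{-1/2}=-q+O(\epsilon^{N+2}).
\]
It is odd, and real on the real axis beyond the zeros. We define
\begin{equation}\label{Sdef}
S(E,\lambda,\epsilon)=\rmi\oint p\,\rmd X
\end{equation}
on a counterclockwise loop around the segment. This is analytic in $E$, $\lambda$ and $\epsilon^2$, and equals $J(E)$ at $\lambda=\epsilon=0$. The function in Result 1 is its value at $\lambda=0$.

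For small $\delta$ there is a path in the first quadrant, from $\hat X$ to $\rmi\delta$, along which the real part of $\int_X^{\hat X}k\,\rmd X$ increases at a nonzero rate. To see this, take $\lambda=\epsilon=0$.
\begin{itemize}
\item If $E>E_{\min}$, use $\Phi=\int_X^{X_t}k\,\rmd X$ as coordinate. It maps $[X_t,\hat X]$ into the negative real axis, the upper side of $[0,X_t]$ onto $[0,\rmi J/4]$, and $\rmi\delta$ to $\rmi J/4+\tau$ with $\tau>0$. Follow the real axis to $-\tau/2$, and then the straight segments to $-\rmi\tau/2$, $\tau/2$ and $\rmi J/4+\tau$.
\item If $E=E_{\min}$, then $\Phi=-\xi^2$ in an odd real-analytic coordinate $\xi$. Follow the real axis to a small $\xi_0>0$, and then the straight segment to $\rmi\xi_0$.
\end{itemize}
The property is stable under small changes of $E$, $\lambda$ and $\epsilon$, so finitely many paths cover the window.

Let $\phi$ be the real solution that vanishes at $\hat X$. Along such a path, the Liouville--Green error estimate (\cite{Olver}, chapter 6) gives, up to a real factor,
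\[
\phi(\rmi\delta)=p(\rmi\delta)^{-1/2}\exp\Big(\epsilon^{-1}\int_{\rmi\delta}^{\hat X}p\,\rmd X\Big)\,[1+O(\epsilon^N)].
\]
By symmetry, $p(\rmi\delta)$ is positive imaginary and the imaginary part of the integral is $S/4$. Hence
\begin{equation}\label{phase}
\arg\phi(\rmi\delta)=\frac{\Theta}{4\epsilon}-\frac{\pi}{4},\qquad\Theta=S+O(\epsilon^N),
\end{equation}
where $\Theta$ is continuous in $E$ and $\lambda$ for each path.

If $q(0)\le0$, then $q\le0$ on the whole interval and the Dirichlet problem has no solution. If $q(0)>0$, then $q>0$ on $[0,\rmi\delta]$, where the equation is therefore non-oscillatory. In that case no nonzero even or odd solution vanishes at $\rmi\delta$. The even part of $\phi$ is real there and the odd part is imaginary. Thus $\phi$ has a definite parity, which is the eigenvalue condition, exactly when (\ref{phase}) is a multiple of $\pi/2$.

Finally, $S=\rmi\oint k\,\rmd X+O(\epsilon^2)$, and collapsing the loop shows that $\rmi\oint k\,\rmd X$ has the sign of $q(0)$. So $\lambda$ is an eigenvalue if and only if
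\begin{equation}\label{theta}
\Theta=2\pi\epsilon\,(j+1/2)\quad\mbox{for some integer }j\ge0,
\end{equation}
and the eigenfunction then has parity $(-1)^j$. Consecutive eigenvalues of $L(E)$ have opposite parities and hence different $j$. Those near zero are therefore at least $c\epsilon$ apart.

\subsection{Return to the lattice}
The map between $\psi$ and $v_1$ changes norms only by bounded factors. This follows from (\ref{reduced}) and from $\|f'\|\le C(\|f\|+\|f''\|)$. The map also preserves parity, up to a sign independent of $j$.

For each $j$, continuity gives an energy that satisfies (\ref{BS}) and at which (\ref{theta}) holds with $\lambda=0$. The corresponding $\phi$ is exponentially small in the outer region, since $\mathcal{Q}<0$ in the mirror. Transforming $(\phi,\phi')$ back and cutting it off there gives $\|(\tilde H-E)\psi\|\le C\epsilon^N\|\psi\|$. Thus $\tilde H$ has a level obeying (\ref{BS}), with the stated parity.

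Conversely, by section \ref{secdecay}, a mode of energy $E$ gives a function $\phi$ with $\|L(E)\phi\|\le C\epsilon^N\|\phi\|$. Then $L(E)$ has an eigenvalue of order $\epsilon^N$, and (\ref{BS}) follows for some $j$. Two modes with the same $j$ would give a two-dimensional space of such functions. This is excluded by the spacing of the eigenvalues of $L(E)$, and Result 1 is proved.

A mode of one closed cavity solves the equation of the next larger one up to $\rme^{-c/\epsilon}$. In view of the level spacing, the two cavities agree to this accuracy where their energy ranges overlap.

\section{Shaped envelopes: Prescribing the levels of a band gap cavity}
We now turn the problem around. Let $J_*(E)$ be real-analytic on $[E_{\min},e(s_1)]$, with $J_*(E_{\min})=0$ and $J_*'>0$. It defines the target ladder
\begin{equation}
J_*(E_j^*)=2\pi\epsilon\,(j+1/2).
\end{equation}
With $J_*'$ on its left-hand side, (\ref{abel}) is a linear equation for $\rho$, whose kernel depends only on the band structure of the uniform lattice.

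\medskip\noindent\textbf{Result 2.} \emph{This equation has a unique continuous solution $\rho$.}

\emph{(a) An admissible envelope $s$ with $J=J_*$ exists if and only if $\rho>0$ on $[0,y_1]$. It is then given by (\ref{shape}).}

\emph{(b) The condition $\rho>0$ holds whenever $s_1$ is close enough to $s_0$. It also holds if $J_*''\ge0$ and the effective mass is positive for $0\le y<W\le y_1$.}

\emph{(c) Suppose that $\rho>0$ and fix any $m\ge1$. For every small $\epsilon$ there is a smooth even envelope $s_\epsilon\ge0$, equal to $s$ up to $O(\epsilon^2)$ together with its first $m$ derivatives in $X$, for which
\[
E_j=E_j^*\quad\mbox{for all $j$ with }E_j^*\le E_{\max}.
\]
Its modes alternate in parity and obey (\ref{evol}).}
\medskip

The main example is $J_*=2\pi W/\omega$ with any $\omega>0$, which gives
\begin{equation}\label{ladder}
E_j=E_{\min}+\epsilon\omega\,(j+1/2).
\end{equation}
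We call this cavity \emph{isochronous}. By (b), it exists on every window in which the effective mass is positive. By (\ref{evol}), every superposition of its modes returns to itself, up to a common phase, at each multiple $t$ of $T_{\rm cl}=2\pi/\epsilon\omega$. The error is at most $t\,\rme^{-c/\epsilon}$, however many levels are populated.

\subsection{The leading shape}\label{secabel}
As in the inverse problem for an ordinary potential well \cite{CdV}, we use Abel's method. Consider
\begin{equation}\label{genabel}
\int_0^W\frac{K(y,W)\rho(y)}{\sqrt{y(W-y)}}\,\rmd y=f(W),
\end{equation}
for any real-analytic $f$, and any $K$ that is analytic and positive on $0\le y\le W\le y_1$. Multiply by $(Y-W)^{-1/2}$, integrate over $0<W<Y$, and differentiate in $Y$. These steps are reversible, and they give
\begin{equation}\label{volterra}
\fl\pi K(Y,Y)\rho(Y)+Y\int_0^1(\partial_2\hat K)(\tau Y,Y)\,\rho(\tau Y)\frac{\rmd\tau}{\sqrt\tau}=f(0)+Y\int_0^1\frac{f'(\tau Y)}{\sqrt{1-\tau}}\,\rmd\tau .
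\end{equation}
Here $\partial_2$ acts on the second argument, and
\[
\hat K(y,Y)=\int_0^1\frac{K(y,y+\tau(Y-y))}{\sqrt{\tau(1-\tau)}}\,\rmd\tau .
\]
On a thin convex complex neighbourhood of $[0,y_1]$, the $l$th term of the Neumann series of (\ref{volterra}) is bounded by $C^{l+1}|Y|^l/\Gamma(l+1/2)$. Thus (\ref{genabel}) has a unique continuous solution, which is analytic and is given by a convergent iteration. This proves (a). Beyond $X_1$, the envelope may be continued smoothly to zero in any way.

At the origin, $\rho(0)=J_*'(E_{\min})/\pi K(0,0)>0$, which proves the first part of (b). For the second part, suppose that $\rho$ has a first zero at $y=W$. Write (\ref{abel}) as a loop integral around $[0,W]$ and differentiate with respect to the energy. Because $\rho(W)=0$, the singularity at $y=W$ is integrable and the loop may be collapsed again:
\begin{equation}
J_*''(E)=4\int_0^W\partial_E^2\kappa\;\rho(y)\,\frac{\rmd y}{\sqrt y}.
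\end{equation}
Now $\partial_E^2\kappa=-1/(m^*v_g^3)$, where $v_g=\partial_\kappa E>0$ is the group velocity and $1/m^*=\partial_\kappa^2E$. If $m^*>0$, the integral is negative, which contradicts $J_*''\ge0$.

\subsection{Corrections order by order}
Let $\sigma_1,\sigma_2,\ldots$ be even and real-analytic on $[-X_1,X_1]$, and cut off smoothly outside it while $s$ is still positive. The construction of section \ref{secres} depends analytically on small multiples of these functions added to $s$, and its estimates are uniform in them. Result 1 therefore holds for $\bar s=s+\sum_{l<N/2}\epsilon^{2l}\sigma_l$.

Suppose that $\sigma_1,\ldots,\sigma_{l-1}$ have been chosen so that $S=J_*+\epsilon^{2l}F_l(E)+O(\epsilon^{2l+2})$. Adding $\epsilon^{2l}\sigma_l$ leaves the lower orders unchanged. It adds to $F_l$ the first variation of the action,
\begin{equation}
4\int_0^{X_t}\partial_s\kappa\;\sigma_l\,\rmd X=\int_0^W\frac{2\rho\,\partial_sQ}{b}\,\frac{\sigma_l}{\sqrt{y(W-y)}}\,\rmd y .
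\end{equation}
This is of the form (\ref{genabel}), with a positive kernel. We can thus cancel $F_l$ with an analytic function $\sigma_l$ of $y$, that is, with an even analytic function of $X$. After $N/2-1$ steps, the levels of $\bar s$ are
\begin{equation}\label{almost}
\bar E_j=E_j^*+O(\epsilon^N).
\end{equation}

\subsection{Exact positioning of the levels}\label{secexact}
To remove the remaining error, we need perturbations that move one level at a time. We build them from products of solutions, a classical device of inverse spectral theory \cite{Poschel}. Two adjustments are needed, because the envelope has no effect at the nodes of the standing wave and because different levels belong to different closed cavities.

Let $\psi_j$ be the modes of $\bar s$. Let $\chi_j$ be the solution of opposite parity at the same energy, with Wronskian $w(\psi_j,\chi_j)=\psi_j\chi_j'-\psi_j'\chi_j=1$. The product $g_j=\psi_j\chi_j$ is odd. For $x>0$ it is, up to a sign, the diagonal Green function at $\bar E_j$ of $\tilde H$ on the half-line, with the boundary condition obeyed by $\chi_j$.

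The spectrum of that half-line operator is at least $c\epsilon$ away from $\bar E_j$. Its resolvent therefore has norm $O(1/\epsilon)$ from $H^{-1}$ to $H^1$, and $|g_j|\le C/\epsilon$. With $V$ the potential, $g_j$ satisfies $g_j'''=4(V-\bar E_j)g_j'+2V'g_j$. By interpolation, each derivative of $g_j$ is also $O(1/\epsilon)$ on $|X|\le\hat X$. So is each product of $\psi_j$ or $\psi_j'$ with $\chi_j$ or $\chi_j'$, being a combination of $1$, $g_j$, $g_j'$ and $g_j''$.

Let $a(j)\in\{1,\ldots,r\}$ number the interval to which level $j$ is assigned, in increasing order. If $a(i)\le a(j)$, the functions $\psi_i$, $\psi_j$ and $\chi_j$ see the same potential on the cavity $|X|\le\hat X$ of level $i$. There we have
\begin{equation}
2\psi_i^2g_j'=(\psi_i^2g_j)'+\psi_i\psi_j\,w(\psi_i,\chi_j)+\psi_i\chi_j\,w(\psi_i,\psi_j).
\end{equation}
For $i=j$ the last two terms add up to $\psi_j^2$. For $i\ne j$ they add up to $[w(\psi_i,\psi_j)w(\psi_i,\chi_j)]'/(\bar E_i-\bar E_j)$. Since $\psi_i$ is exponentially small at the boundary, integration over this cavity gives
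\begin{equation}\label{dual}
2\int\psi_i^2g_j'\,\rmd x=\delta_{ij}+O(\rme^{-c/\epsilon}),\qquad a(i)\le a(j).
\end{equation}

Let $\zeta_j(X)$ be a smooth even cutoff, supported inside the cavity of level $j$ and equal to one except in its outer region. With $\eta=\epsilon^{2r+1}$, we try the envelope
\begin{equation}\label{final}
s_\epsilon=\bar s-\sum_j\tau_j\,\frac{2\zeta_j\,g_j'(x)}{\cos^2x+\eta^2},\qquad x=X/\epsilon .
\end{equation}
It adds $\sum_j\tau_jU_j$ to the potential, where $U_j=2\zeta_jg_j'\cos^2x/(\cos^2x+\eta^2)$ is even and $O(1/\epsilon)$. There are $O(1/\epsilon)$ terms, and the levels are $c\epsilon$ apart. With $|\tau|=\max_j|\tau_j|\le\epsilon^4$, perturbation theory gives
\begin{equation}
E_i(\tau)=\bar E_i+\sum_jG_{ij}\tau_j+\mathcal{R}_i(\tau),\qquad|\mathcal{R}_i|\le C\epsilon^{-5}|\tau|^2,
\end{equation}
where $G_{ij}=\int\psi_i^2U_j\,\rmd x$ is taken over the cavity of level $i$.

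Summing over lattice cells shows that
\[
\int\frac{\eta^2\psi_i^2}{\cos^2x+\eta^2}\,\rmd x\le C\eta\,\|\psi_i\|_{H^1}^2\le C\eta .
\]
Hence (\ref{dual}) gives $G_{ij}=\delta_{ij}+O(\eta/\epsilon)$ for $a(i)\le a(j)$. The other entries are $O(1/\epsilon)$. In the maximum-row-sum norm, $G=1+\mathcal{N}+O(\eta\epsilon^{-2})$, where $\mathcal{N}$ is strictly block triangular, with $\mathcal{N}^r=0$ and $\|\mathcal{N}\|\le C\epsilon^{-2}$. Thus $\|(1+\mathcal{N})^{-1}\|\le C\epsilon^{2-2r}$, and our choice of $\eta$ ensures that $\|G^{-1}\|\le C\epsilon^{-2r}$.

For $N\ge4r+8$, it follows from (\ref{almost}) that the continuous map
\[
\tau\mapsto G^{-1}[E^*-\bar E-\mathcal{R}(\tau)]
\]
sends the cube $|\tau|\le\epsilon^{N-2r-1}$ into itself. By Brouwer's theorem it has a fixed point, at which $E_j=E_j^*$ for all $j$.

The first $m$ derivatives in $X$ of the sum in (\ref{final}) are bounded by $C|\tau|\epsilon^{-m-2}\eta^{-m-2}$. The exponents other than $N$ depend only on $m$ and $r$. Taking $N$ large therefore makes this bound smaller than $\epsilon^2$, or than any chosen power of $\epsilon$. The perturbation is even and much smaller than the level spacing, so it preserves the parities and creates no other levels. Section \ref{secdecay} applies to $s_\epsilon$ unchanged. This completes the proof of Result 2.

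\section{Time dependent potentials: Storing and releasing a wave packet}
A cavity can be loaded by raising the lattice while the atoms pass through its centre \cite{Lauber,Cheiney}. In the isochronous cavity, this process can be undone after any number of round trips. Consider the free packet
\begin{equation}
\psi_{\rm in}=\ell^{-1/2}f(x/\ell)\,\rme^{\rmi p_{\rm in}x},\qquad\ell=\epsilon^{-2/3},
\end{equation}
where $f$ is smooth, rapidly decreasing and normalized. We take $p_{\rm in}=n-1+\kappa$ with $0<\kappa<1$, such that the band energy $\bar E$ at $(s_0,\kappa)$ lies in the interior of the window. The depth is $\Lambda(t)s_\epsilon$. The factor $\Lambda$ rises from $0$ to $1$ in the time $t_r=\epsilon^{-1/3}$, following a fixed smooth profile with zero slope at both ends. It is held for a time $t_h$, and then lowered along the same profile.

\medskip\noindent\textbf{Result 3.} \emph{If $t_h$ is a multiple of $T_{\rm cl}$, the released packet obeys
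\begin{equation}
\|\psi_{\rm out}-\rme^{\rmi\vartheta}\psi_{\rm in}\|\le C\epsilon^{1/3}+t_h\,\rme^{-c/\epsilon},
\end{equation}
with a phase $\vartheta$ that does not depend on $f$.}
\medskip

To prove this, let $h=-\partial_x^2-\Lambda s_0\cos^2x$. Let $u(x;\Lambda)$ be the Bloch wave of $h$ that continues $\rme^{\rmi p_{\rm in}x}$, with energy $\mathcal{E}(\Lambda)$, unit mean square and $\langle u,\partial_\Lambda u\rangle=0$ on a cell. Since $p_{\rm in}$ is not an integer, $\mathcal{E}$ is a simple eigenvalue at this quasimomentum for all $0\le\Lambda\le1$. We use the usual first-order adiabatic trial function
\begin{equation}
\varphi=\ell^{-1/2}f(x/\ell)\,\rme^{-\rmi\int^t\mathcal{E}\rmd t'}\left[u+\rmi\dot\Lambda\,(h-\mathcal{E})^{-1}\partial_\Lambda u\right].
\end{equation}
Because $|s_\epsilon(\epsilon x)-s_0|\le C\epsilon^2(1+x^2)$, it solves the full Schr\"odinger equation up to a residual of norm
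\[
C\,(t_r^{-2}+\ell^{-1}+\epsilon^2\ell^2)=O(\epsilon^{2/3}).
\]
Each ramp therefore contributes an error $O(\epsilon^{1/3})$.

At the end of the first ramp, the same estimate gives $\|(\tilde H-\bar E)\varphi\|=O(\epsilon^{2/3})$. By the spectral theorem, $\varphi$ lies within $O(\epsilon^{2/3})$ of a superposition of modes. According to (\ref{evol}) and (\ref{ladder}), the hold reproduces this superposition up to a common phase. The second ramp maps it back to $\psi_{\rm in}$, which proves Result 3.

In the quantum trapping regime $E_{\min}>0$, the exponential scale of the storage time cannot be improved. Since $\|V\|_1\le C/\epsilon$, Gronwall's inequality bounds the scattering states of wave number $k$ by $\exp(C/\epsilon k)$. Plancherel's theorem in time then gives $\int|\psi(x,t)|^2\rmd t\le\rme^{C/\epsilon}$ at every $x$, for any normalized state with energies above $E_{\min}/2$. A superposition of modes is exponentially close to such a state. It can therefore remain in $|X|\le X_1$ with probability above one half for a time of at most $\rme^{C/\epsilon}$.

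\section{Collapse and revival dynamics}
When the levels are not equidistant, their curvature produces a collapse followed by revivals \cite{Robinett}. We first treat the unshaped lattice, and then ask how far the revivals can be improved.

\subsection{Revivals in a Gaussian lattice}
Take a packet centred on a level $\bar\jmath$ at whose energy $|J''|\ge c$, and put $\nu=j-\bar\jmath$. Expanding (\ref{BS}) gives
\begin{equation}\label{taylor}
E_j-E_{\bar\jmath}=\frac{2\pi\nu}{T_{\rm cl}}-\mathrm{sgn}(J'')\frac{2\pi\nu^2}{T_{\rm rev}}+O(\epsilon^3|\nu|^3),
\end{equation}
where
\begin{equation}\label{trev}
T_{\rm cl}=k_Lw_z\,J',\qquad T_{\rm rev}=(k_Lw_z)^2\,\frac{J'^{\,3}}{\pi|J''|}.
\end{equation}
For an integer $l\ge1$, let $t_l$ be the time nearest to $lT_{\rm rev}/2$ at which $t_l/T_{\rm cl}+l/2$ is an integer. Since $\nu^2+\nu$ is even, the phase $(E_j-E_{\bar\jmath})t_l$ is $O(l\epsilon|\nu|^3)$ modulo $2\pi$. With (\ref{evol}) we obtain
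\begin{equation}\label{revbound}
\|\rme^{-\rmi(H-E_{\bar\jmath})t_l}\psi-\psi\|\le Cl\epsilon\Big(\sum_j\nu^6|c_j|^2\Big)^{1/2}+t_l\,\rme^{-c/\epsilon}.
\end{equation}
A packet that covers far fewer than $\epsilon^{-1/3}$ levels is thus already restored near $T_{\rm rev}/2$. Since $J$ does not depend on the waist, (\ref{trev}) proves the quadratic law found in \cite{Lauber} and supplies its prefactor.

For a Gaussian, $J''$ has only finitely many zeros in the window, whatever the depth and the band. Indeed, $J'=4\int_0^{X_t}\rmd X/v_g$ is analytic up to the smaller of $e_+(s_0)$ and $e(0)$, and it diverges there. At $e_+(s_0)$ this is because $v_g\le C|X|$ near the centre. At $e(0)$ it is because $X_t\to\infty$ while $v_g$ stays bounded. Thus $J'$ is not constant, and a Gaussian cavity is never isochronous.

Equation (\ref{trev}) also shows why a box model fails. Between fixed walls a distance $L$ apart in $X$, one has $J''=-2L/m^*v_g^3$ and recovers the formula used in \cite{Lauber}. In the lattice, $J''$ is instead the finite part of $-4\int_0^{X_t}\rmd X/m^*v_g^3$, an integral that diverges at the mirrors. The finite part includes the displacement of the mirrors with energy, whose importance was noted in \cite{Cheiney}. An average of $m^*$ with the weight $1/v_g$ misses this contribution.

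As a rough check, made by hand and not used elsewhere, consider figure 4 of \cite{Lauber}. We assume the waist of $50\,\mu$m quoted there, so that $k_Lw_z\approx403$, with $\hbar/E_R\approx42\,\mu$s. The momentum $2.4p_R$ corresponds to $\kappa\approx0.156$ in the fourth band at depth $9$. At the final depth $s_0=15$, interpolation from the tabulated Mathieu characteristic values \cite{NBS} gives
\begin{eqnarray*}
\kappa\approx0.183\,(1-0.045W+0.02y)\sqrt{(W-y)(1.21+W-1.64y+0.1y^2)},\\
X\approx0.333\,\sqrt y\,(1+0.03y).
\end{eqnarray*}
If the ramp conserves $\kappa$ at the centre, then $W\approx0.45$, $J'\approx0.25$ and $J''\approx+0.075$. The sign of $J''$ is opposite to that of a box. We obtain $T_{\rm rev}/2\approx0.22$\,s, to be compared with the revival reported at about $0.24$\,s.

\subsection{Revivals in a shaped lattice}
The revivals in (\ref{revbound}) are approximate and require a narrow packet. Result 2 removes both limitations. Choose the ladder
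\begin{equation}
E_j=E_{\min}+\omega\epsilon\,(j+1/2)-\beta\epsilon^2(j+1/2)^2,
\end{equation}
with $0<4\beta y_1<\omega^2$. It has $J_*''>0$, so it can be realized wherever the effective mass is positive. Its revival time is $T_{\rm rev}=2\pi/\beta\epsilon^2$.

Adjust the width so that $\omega/\beta\epsilon$ is an integer equal to $1$ modulo $4$. At the time $T_{\rm rev}/4$, level $j$ has then acquired the factor $\rmi^{j^2}$, apart from a common phase. This factor is $1$ for even $j$ and $\rmi$ for odd $j$. Since the modes alternate in parity, every packet in the window evolves as
\begin{equation}
\psi(x)\to\frac{\psi(x)\mp\rmi\,\psi(-x)}{\sqrt2},
\end{equation}
up to a common phase and an exponentially small error. The cavity acts as a balanced splitter at $T_{\rm rev}/4$, as a mirror at $T_{\rm rev}/2$, and as the identity at $T_{\rm rev}$.

\section{Conclusions}
We have shown that the slow envelope of a finite optical lattice can be chosen to give the band gap cavity a prescribed ladder of levels. Its leading shape is fixed by the linear equation (\ref{abel}), and exists precisely when the solution is positive. An equidistant ladder suppresses the collapse of every packet in the window for exponentially long times, and permits reversible storage. A quadratic ladder gives perfect revivals and a wave packet splitter. For the Gaussian lattice, (\ref{trev}) and (\ref{revbound}) answer the question left open in \cite{Lauber}.

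These results are asymptotic in $\epsilon$, and we have not evaluated their constants. They concern an ideal one-dimensional gas without spontaneous emission or technical noise. The last correction, in section \ref{secexact}, has structure finer than the lattice period and is not meant to be imprinted in an experiment. Without it, the envelope is analytic across the cavity, and the motion stays periodic for times $t\ll\epsilon^{-N}$, with $N$ as large as desired.

Even the leading shape (\ref{shape}) gives a large gain. By (\ref{BS}), it reduces the second differences of the levels from order $\epsilon^2$ to order $\epsilon^4$ across the whole window, and so postpones the collapse by a factor of at least order $(k_Lw_z)^2$. This shape is the natural first target for the holographic beam shaping suggested in \cite{Cheiney}.

\end{document}
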